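\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Existence of edge modes in non-Hermitian media in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Helmholtz equation $u''+(\omega^2+2\ii\omega a-V)u=0$ on the line, with a bounded real damping $a$ of arbitrary sign and a bounded complex potential $V$. We prove that every non-constant periodic medium supports an edge mode once it is cut at a suitable point. No symmetry, band gap or smallness of the gain and loss is assumed. This is a non-Hermitian form of Borg's theorem, whose usual form fails for complex coefficients. For aperiodic, uniformly recurrent media with non-uniform gain and loss, we prove that the spectra of the half-line problems together fill or enclose a positive area at arbitrarily high frequencies, unless the coefficients belong to a special class of meromorphic functions. We also express the total signed decay rate of the edge modes of a periodic potential as a bulk dipole moment, and give the corresponding criterion for chains of subwavelength resonators.
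\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A periodic structure can trap waves at its boundary or at a defect. These edge modes are a basic tool for confining energy in photonics and phononics. They were first designed through the geometry of lossless structures, but a pattern of amplification and dissipation can produce them as well \cite{TN,AH}. For one-dimensional dimers of subwavelength resonators, Ammari, Barandun, Cao and Feppon \cite{ABCF} computed such modes explicitly at a mirror defect in the complex material parameters. They also observed that the Zak phase is then no longer quantised. This leaves the question of which non-Hermitian media have edge modes.

For Hermitian periodic media the answer is classical. By Borg's theorem \cite{Borg}, a non-constant real periodic potential has a band gap, and each gap is crossed by edge modes as the position of the cut varies; see, for instance, \cite{Gontier}. Under inversion symmetry, the quantised Zak phase decides in addition which interfaces carry a mode \cite{LZ,TZ}.

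Both steps of this argument break down with gain and loss. Gasymov \cite{Gasymov} found many complex periodic potentials, such as $e^{\ii x}$, whose spectrum is that of free space. Moreover, Sturm's oscillation theory and the Herglotz property of the Weyl functions are lost. The existence results that we know of are perturbative or concern particular models. Interface modes survive a small damping \cite{ADH}. The edge modes of complex tridiagonal lattices are characterised in \cite{dBH}, and the Dirichlet eigenvalues of the potential $Ke^{2\ii x}$ are located in \cite{Shin}. An analogue of Borg's theorem for complex potentials with spectrum $[0,\infty)$, under an additional spectral hypothesis, is given in \cite{Pap}.

We prove that the Hermitian conclusion nevertheless holds for the equation in the abstract: \emph{a periodic medium without edge modes is constant} (Theorem \ref{thm:periodic}). The coefficients are only assumed to be bounded. The main step does not use periodicity. It applies to every uniformly recurrent medium, for example to a quasiperiodic or a Fibonacci structure, in which $a$ or $\Im V$ is non-constant. We show that the bulk spectrum and the edge frequencies together fill or enclose a positive area at arbitrarily high frequencies, unless $a$ and $V$ are meromorphic and have poles of a prescribed type. This exception never occurs for layered media, for trigonometric polynomials, or for media in which only the gain and loss are modulated (Theorem \ref{thm:aperiodic}). If the bulk spectrum of such a medium neither fills nor encloses area, there are therefore edge modes of arbitrarily high frequency. Finally, a sum rule gives a bulk criterion for an edge mode at a \emph{given} cut, which is unaffected by the imaginary part of the potential (Proposition \ref{prop:sumrule}).

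The new ingredient is a substitute for the Herglotz property. At high frequency, the local reflection coefficient of a wave rotates quickly. It cannot leave the unit disc, as the frequency varies, without creating a zero of the wave and hence an edge mode. If there are no edge modes, it is thus trapped, and non-uniform gain and loss keep the two directions of propagation apart. From this we deduce that the medium is reflectionless. The conclusion is modelled on Kotani's theory for real potentials \cite{Kotani}, and we use the complex wave number of Johnson and Moser \cite{JM}, but their positivity arguments are not available here. Our analysis of reflectionless media adapts the $\tau$-function of Segal and Wilson \cite{SW} and the local analysis of trivial monodromy in \cite{DG}.

Section \ref{sec:setup} fixes the setting. Section \ref{sec:waves} contains the trapping argument, and Section \ref{sec:cont} continues the reflection coefficients across the spectrum. Reflectionless media are described in Section \ref{sec:refl}. The theorem on aperiodic media is proved in Section \ref{sec:aperiodic}. Section \ref{sec:periodic} treats periodic media and returns to chains of subwavelength resonators.

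\section{Problem statement and preliminaries}\label{sec:setup}

\subsection{Problem formulation}
A \emph{medium} is a pair $(a,V)\in L^\infty(\R;\R)\times L^\infty(\R;\C)$. We consider
\begin{equation}\label{eq:helm}
u''+\big(\omega^2+2\ii\omega a(x)-V(x)\big)u=0,\qquad x\in\R,\quad\omega\in\C.
\end{equation}
This is the time-harmonic form, in the travel-time coordinate, of the acoustic equation $\kappa^{-1}(\partial_t^2+2a\partial_t)p=\partial_y(\rho^{-1}\partial_yp)$. Here $u=(\rho\kappa)^{-1/4}p$ and $V=(\rho\kappa)^{1/4}\big((\rho\kappa)^{-1/4}\big)''$. For $a=0$, \eqref{eq:helm} is the Schr\"odinger equation with a complex potential at the energy $\omega^2$. Coefficients that agree almost everywhere are identified.

The \emph{hull} $X$ of the medium is the weak-$*$ closure of the set of its translates. It is a compact metrisable space on which the translations $T^x$ act continuously. Solutions of \eqref{eq:helm} with given Cauchy data depend continuously on $\xi\in X$, locally in $C^1$.

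\begin{definition}
The medium is \emph{uniformly recurrent} if every orbit is dense in $X$. It has \emph{non-uniform gain and loss} if at least one of $a$ and $\Im V$ is non-constant.
\end{definition}

All media in Sections \ref{sec:setup}--\ref{sec:aperiodic} are uniformly recurrent. This covers periodic and almost periodic media, and layered media built from Sturmian or primitive substitution sequences.

The \emph{bulk spectrum} $\Sigma$ is the set of $\omega$ for which \eqref{eq:helm} has no exponential dichotomy on $\R$. We use the following standard facts \cite{Coppel,SS}. The set $\Sigma$ is closed. For $\omega\notin\Sigma$ and $\xi\in X$, there are solutions $u_\pm$, unique up to a factor, that decay at $\pm\infty$ at an exponential rate uniform in $\xi$. The lines spanned by their Cauchy data are continuous in $(\xi,\omega)$ and holomorphic in $\omega$.

\begin{definition}[Edge mode]
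Let $\omega\notin\Sigma$. If the solution $u_+$ (respectively $u_-$) for the medium $(a,V)$ vanishes at $x_0$, we call it a right (respectively left) \emph{edge mode} at the cut $x_0$, and we call $\omega$ an \emph{edge frequency}. We denote by $\E$ the closure of the union of $\Sigma$ and the edge frequencies of all cuts.
\end{definition}

An edge mode is thus an exponentially decaying Dirichlet eigenfunction on a half-line. Its odd extension is a localised mode of the mirror defect obtained by reflecting this half-line at $x_0$.

\begin{definition}[Thin set]
A closed set $F\subset\C$ is \emph{thin} if there are arbitrarily large $R$ with the following property: almost every $\omega$ with $|\Re\omega|>R$ can be joined, within $\{|\Re\omega|>R\}\setminus F$, to points with arbitrarily large $|\Im\omega|$.
\end{definition}

In other words, a thin set neither fills nor encloses area at high frequencies. The set $\R\cup\ii\R$ is an example.

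\subsection{Reflection coefficients}
For $|\omega|\geq1$, write $u=\alpha+\beta$ and $u'=\ii\omega(\alpha-\beta)$. Then \eqref{eq:helm} becomes
\begin{equation}\label{eq:amp}
\alpha'=\ii\omega\alpha+c(\alpha+\beta),\qquad \beta'=-\ii\omega\beta-c(\alpha+\beta),\qquad c\coloneqq\frac{V}{2\ii\omega}-a.
\end{equation}
The local reflection coefficients $r=\beta/\alpha$ and $s=\alpha/\beta$ take values in the Riemann sphere and satisfy
\begin{equation}\label{eq:ric}
r'=-2\ii\omega r-c(1+r)^2,\qquad s'=2\ii\omega s+c(1+s)^2.
\end{equation}
A nontrivial solution vanishes exactly where $r=s=-1$. We set $C_0\coloneqq1+\|a\|_\infty+\|V\|_\infty$, so that $|c|\leq C_0$, and $H\coloneqq3C_0$.

\begin{lemma}\label{lem:cone}
If $\Im\omega\geq H$, then $\omega\notin\Sigma$. For every $\xi\in X$, the solution $u_+$ has $|r|\leq1/2$ and the solution $u_-$ has $|s|\leq1/2$ on $\R$. Both coefficients tend to zero as $\Im\omega\to+\infty$. For $\Im\omega\leq-H$, the corresponding statements hold with $u_+$ and $u_-$ exchanged.
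\end{lemma}
\begin{proof}
On $|r|=1/2$ we have $(\log|r|)'\geq2H-\frac92C_0>0$. The disc $|r|\leq1/2$ is therefore invariant as $x$ decreases, and by compactness some solution stays in it for all $x$. Along this solution, $(\log|\alpha|)'\leq-H+\frac32C_0<0$. In the same way, there is a solution with $|s|\leq1/2$ and $(\log|\beta|)'\geq H-\frac32C_0$. This is an exponential dichotomy. For large $\Im\omega$, the radius $1/2$ can be replaced by any smaller one. The lower half-plane is treated likewise.
\end{proof}

\subsection{Floquet--Bloch theory}
For a periodic medium we rescale the period to $1$. Let $M(x,\omega)$ be the matrix that maps $(u,u')(x)$ to $(u,u')(x+1)$, and set
\[
\Delta\coloneqq\operatorname{tr}M,\qquad b\coloneqq M_{12},\qquad d\coloneqq M_{22}.
\]
Then $\det M=1$, the entire function $\Delta$ does not depend on $x$, and $\Sigma=\Delta^{-1}([-2,2])$. If $b(x,\omega)=0$, the solution vanishing at $x$ is multiplied by $d(x,\omega)$ over each period. The right edge modes at $x$ correspond to the zeros of $b$ with $|d|<1$, and the left ones to those with $|d|>1$.

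\begin{lemma}\label{lem:thin}
The bulk spectrum of a periodic medium is thin.
\end{lemma}
\begin{proof}
Variation of constants in \eqref{eq:amp} and the Riemann--Lebesgue lemma give
\[
\Delta(\omega)=2\cos\Big(\omega+\ii\int_0^1a\Big)+o(1)\qquad\text{as }|\Re\omega|\to\infty,
\]
uniformly for bounded $\Im\omega$. By Cauchy's estimate, this can be differentiated. For large $|n|$, the function $\Im\Delta$ is then strictly monotone on the segment $\Re\omega=(n+\frac12)\pi$, $|\Im\omega|\leq H$. So the whole line $\Re\omega=(n+\frac12)\pi$ meets $\Sigma$ at most once.

Consider a component of the complement of $\Sigma$ in the strip between two consecutive such lines. If its boundary contains a point of these lines outside $\Sigma$, it extends along a vertical half-line and is unbounded. Otherwise $\Im\Delta$ vanishes on its boundary, and it is unbounded by the maximum principle. Since $\Sigma\subset\{\Im\Delta=0\}$ has zero area, the lemma follows.
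\end{proof}

\section{Forward and backward waves}\label{sec:waves}

In this section and the next, the medium has non-uniform gain and loss. We work in the half-strip
\[
S\coloneqq\{\Re\omega>R,\ |\Im\omega|<H+1\},\qquad k\coloneqq\Re\omega,
\]
where $R$ is large in terms of the medium. Let $C_1\coloneqq2H+2+7C_0$. By \eqref{eq:ric},
\begin{equation}\label{eq:rot}
|(\log r)'+2\ii k|\leq C_1\ \text{ if }\tfrac14\leq|r|\leq4,\qquad
|(\log s)'-2\ii k|\leq C_1\ \text{ if }\tfrac14\leq|s|\leq4.
\end{equation}
Suppose that $1/2\leq|r(x_0)|\leq2$. On the interval $|x-x_0|\leq4\pi/k$, the modulus of $r$ then changes by a factor of at most $3/2$, and its argument decreases at a speed between $k$ and $3k$. In particular, $r$ crosses the negative real axis within a distance $2\pi/k$ on either side of $x_0$. Each of these crossings persists under small uniform perturbations of $r$. The same holds for $s$, with the opposite sense of rotation.

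\begin{definition}
A nontrivial solution at $\omega\in S$ is a \emph{forward wave} if $|r(x)|\leq2$ and $r(x)\notin(-\infty,-1)$ for all $x\in\R$. It is a \emph{backward wave} if $s$ has these properties. We write $K_\omega^+$ for the set of pairs $(\xi,r(0))$ of forward waves and $K_\omega^-$ for the set of pairs $(\xi,s(0))$ of backward waves, where $\xi$ ranges over $X$.
\end{definition}

The sets $K^\pm_\omega$ are invariant under translation. The next lemma is the only place in Sections \ref{sec:waves} and \ref{sec:cont} where the gain and loss are used directly.

\begin{lemma}\label{lem:sep}
For $R$ large enough, the following hold.
\begin{enumerate}
\item[(i)] Forward waves satisfy $|r|<2$, and $\{(\omega,\xi,r):(\xi,r)\in K_\omega^+\}$ is closed in $S\times X\times\C$. The analogous statements hold for backward waves.
\item[(ii)] If $(\xi,r)\in K_\omega^+$ and $(\xi,s)\in K_\omega^-$, then $rs\notin[1,\infty)$.
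\end{enumerate}
\end{lemma}
\begin{proof}
If $|r(x_0)|=2$, then $r$ crosses the negative axis at a point of modulus at least $4/3$, which is forbidden. If a limit of forward waves took a value in $[-2,-1)$, this crossing would persist for the approximating waves. This proves (i).

We next exclude $rs=1$, that is, a solution which is both forward and backward. At a fixed $\omega$, such solutions form a compact invariant set. If it is non-empty, it projects onto $X$ by uniform recurrence, so there is such a solution $u$ for the medium $(a,V)$ itself. It satisfies $1/2\leq|r|\leq2$, and $r$ meets the negative axis only at $-1$. Hence the zeros of $u$ divide $\R$ into intervals $I$ of length at most $2\pi/k$. Multiplying \eqref{eq:helm} by $\bar u$, integrating over $I$ and taking imaginary parts, we find
\begin{equation}\label{eq:nodal}
\langle a\rangle_I-\frac{\langle\Im V\rangle_I}{2k}=-\Im\omega,\qquad\text{where }\langle f\rangle_I\coloneqq\frac{\int_If|u|^2}{\int_I|u|^2}.
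\end{equation}
We have $|u|=|\alpha||1+r|$, and $|\alpha|$ varies by a bounded factor on $I$. Moreover, $|1+r|\leq3$ on $I$, and $|1+r|\geq1$ on at least one sixth of $I$. Thus $|u|^2/\int_I|u|^2\leq C/|I|$, with $C$ depending only on $C_0$. If $I$ contains a fixed Lebesgue point $x_*$ of $f$, it follows that $\langle f\rangle_I\to f(x_*)$ as $k\to\infty$, uniformly in $u$ and $\Im\omega$. Take $f=a$ if $a$ is non-constant, and $f=\Im V$ otherwise. Two Lebesgue points with different values of $f$ contradict \eqref{eq:nodal} for large $R$.

It remains to exclude $rs>1$. By \eqref{eq:ric}, the product $t=rs$ satisfies $(t-1)'=c(s-r)(t-1)$. Suppose that $t(0)\in(1,4]$, so that $|r(0)|,|s(0)|\geq1/2$. Choose $x_1\in[0,2\pi/k]$ with $r(x_1)<0$. Then $|r(x_1)|\leq1$, and $t(x_1)-1=(t(0)-1)e^{\mathcal O(1/k)}$. The principal logarithm $\ell$ of $t(x_1)$ therefore satisfies $\Re\ell>0$ and $|\Im\ell|\leq\min(1,\Re\ell)$. Since $s(x_1)=-e^\ell/|r(x_1)|$, the estimate \eqref{eq:rot} shows that $s$ meets the negative axis within a distance $|\Im\ell|/k$ of $x_1$. At that point,
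\[
\log|s|\geq\Re\ell-C_1|\Im\ell|/k>0,
\]
which is impossible for a backward wave.
\end{proof}

Let $U^\up$ and $U^\dn$ be the components of $S\setminus\E$ that contain $S\cap\{\Im\omega>H\}$ and $S\cap\{\Im\omega<-H\}$, respectively. They exist by Lemma \ref{lem:cone}.

\begin{lemma}\label{lem:trap}
Let $\xi\in X$. For $\omega\in U^\up$, the solution $u_+$ is forward and $u_-$ is backward. For $\omega\in U^\dn$, the solution $u_-$ is forward and $u_+$ is backward.
\end{lemma}
\begin{proof}
The four statements have the same proof, so we consider $u_+$ on $U^\up$. Let $r_+(\xi,\omega)$ be its coefficient $r$ at $x=0$. It is meromorphic in $\omega$, and by Lemma \ref{lem:cone} it is not identically $-1$. Suppose that it takes the value $-1$ in $U^\up$. By Hurwitz's theorem, the same is true for a translate of $(a,V)$ close to $\xi$. This gives an edge frequency in $U^\up$, contrary to the definition of $\E$. Hence $r_+\neq-1$ on $X\times U^\up$.

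Let $G$ be the set of $\omega\in U^\up$ at which $u_+$ is forward for all $\xi$. It is non-empty by Lemma \ref{lem:cone} and relatively closed by Lemma \ref{lem:sep}(i). By the same lemma and the previous paragraph, $\omega\in G$ if and only if the compact set $r_+(X,\omega)$ lies in the open set $\{|r|<2\}\setminus(-2,-1]$. So $G$ is open, and $G=U^\up$.
\end{proof}

\section{Continuation across the spectrum}\label{sec:cont}

We now assume that $\E$ is thin. We can then choose $R$, as large as needed, such that $U^\up\cup U^\dn$ has full measure in $S$. By Lemmas \ref{lem:trap} and \ref{lem:sep}(i), forward and backward waves exist for every $\omega\in S$ and every $\xi\in X$.

\subsection{The complex wave number}
For a forward wave we set $\Phi_x^+\coloneqq\log(\alpha(x)/\alpha(0))$, and for a backward wave $\Phi_x^-\coloneqq\log(\beta(x)/\beta(0))$. The logarithms are continuous in $x$ and vanish at $x=0$. These are continuous additive cocycles on $K_\omega^\pm$.

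Take a forward wave at $\omega$ and a backward wave at $\omega'$ for the same $\xi$, with both frequencies close to a given point of $S$. By Lemma \ref{lem:sep} and compactness, $rs$ stays at a positive distance from $[1,\infty)$. Differentiating their Wronskian $\alpha\beta(1-rs)$ by means of \eqref{eq:amp}, we obtain
\begin{equation}\label{eq:wr}
\Phi_x^++\Phi_x^-+\big[\operatorname{Log}(1-rs)\big]_0^x=\ii(\omega-\omega')\int_0^x\Gamma,
\end{equation}
where
\[
\Gamma\coloneqq\frac1{1-rs}\Big(1+rs+\frac{V(1+r)(1+s)}{2\omega\omega'}\Big).
\]
Both $\Gamma$ and the principal logarithm in \eqref{eq:wr} are uniformly bounded.

\begin{lemma}\label{lem:w}
Let $\PP$ be an ergodic invariant probability measure on $X$. There is a non-constant holomorphic function $w$ on $S$ such that, for each $\omega$ and $\PP$-almost every $\xi$, all forward and backward waves satisfy $\Phi_x^\pm/x\to\pm w(\omega)$ as $x\to+\infty$. Furthermore,
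\[
\Sigma\cap S\subset Z\coloneqq\{\Re w=0\}.
\]
For every $\xi$, the forward wave is $u_+$ and the backward wave is $u_-$ where $\Re w<0$, and conversely where $\Re w>0$.
\end{lemma}
\begin{proof}
For $\omega'=\omega$, \eqref{eq:wr} gives $\Phi^+_x+\Phi^-_x=\mathcal O(1)$. In particular, the cocycles of two forward waves for the same $\xi$ differ by a bounded amount. Lift $\PP$ to an invariant measure on the compact set $K_\omega^+$. By Birkhoff's theorem, $\Phi_x^+/x$ converges almost everywhere. The limit depends only on $\xi$ and is invariant, so it is a constant $w(\omega)$.

By \eqref{eq:wr}, $w$ is locally Lipschitz. On $U^\up\cup U^\dn$, it is the expectation of $\Phi^+_1$ for $u_+$ or for $u_-$, and so it is holomorphic there. Thus $\bar\partial w=0$ almost everywhere, and $w$ is holomorphic on $S$ by Weyl's lemma.

Lemma \ref{lem:trap} gives $\Re w<0$ on $U^\up$ and $\Re w>0$ on $U^\dn$. A non-constant harmonic function takes both signs near each of its zeros. Since $U^\up\cup U^\dn$ is dense, it follows that $Z=S\cap\overline{U^\up}\cap\overline{U^\dn}$. Hence neither $Z$ nor the sign of $\Re w$ depends on $\PP$.

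If $\Re w(\omega)<0$, then $\Re\Phi_1^+$ therefore has a negative mean for \emph{every} ergodic measure on $K_\omega^+$. The largest mean over all invariant measures is attained at an ergodic one and equals $\lim_{x\to\infty}x^{-1}\max\Re\Phi_x^+$. So all forward waves decay at a uniform exponential rate, and all backward waves grow. As $|1-rs|$ is bounded below, this is an exponential dichotomy. The case $\Re w>0$ is symmetric.
\end{proof}

\subsection{Matching of the boundary values}
For $\omega\in S\setminus Z$, let $\hat r(\xi,\omega)$ be the value $r(0)$ of the forward wave and $\hat s(\xi,\omega)$ the value $s(0)$ of the backward wave. These functions are continuous, holomorphic in $\omega$ and bounded by $2$.

\begin{proposition}\label{prop:glue}
For every $\xi\in X$, the functions $\hat r(\xi,\cdot)$ and $\hat s(\xi,\cdot)$ extend holomorphically to $S$.
\end{proposition}
\begin{proof}
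We treat $\hat r$; the proof for $\hat s$ is the same. Fix $\PP$. Near a point of $Z$ where $w'\neq0$, we use $w$ as a coordinate, so that $Z$ becomes a segment $J$. By the theorems of Fatou and Fubini, for almost every $\omega\in J$ and almost every $\xi$, the function $\hat r$ has normal limits $r^\up_\omega(\xi)$ and $r^\dn_\omega(\xi)$ from the two sides, and $\hat s$ has a normal limit $s_\omega(\xi)$ from the first side. Along the orbit of $\xi$, these limits solve \eqref{eq:ric}. They define two forward waves and one backward wave.

Let $J_0$ be the set of such $\omega$ for which $r_\omega^\up\neq r_\omega^\dn$ with positive probability, and hence almost surely by ergodicity. We claim that $J_0$ is countable. For $\omega\in J_0$, set
\[
F_\omega\coloneqq\frac{r^\up_\omega-r^\dn_\omega}{(1-r^\up_\omega s_\omega)(1-r^\dn_\omega s_\omega)}\neq0.
\]
The three Wronskians of the three waves are constant in $x$, which gives
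\begin{equation}\label{eq:F}
F_\omega(T^x\xi)=F_\omega(\xi)\,e^{2\Phi_x^-}.
\end{equation}

Suppose that $J_0$ is uncountable. As $L^1(\PP)$ is separable, there are $\omega\in J_0$ and $\omega_n\in J_0\setminus\{\omega\}$ such that $\omega_n\to\omega$ and $(r^\up_{\omega_n},r^\dn_{\omega_n},s_{\omega_n})\to(r^\up_\omega,r^\dn_\omega,s_\omega)$ in $L^1(\PP)$. Then
\[
Q_n\coloneqq\frac{F_{\omega_n}}{F_\omega}\left(\frac{1-r_\omega^\up s_{\omega_n}}{1-r_\omega^\up s_\omega}\right)^2\longrightarrow1\quad\text{in probability.}
\]
Let $\Gamma_n$ and $\Gamma_\infty$ be the function $\Gamma$ for the pairs $(r_\omega^\up,s_{\omega_n})$ and $(r_\omega^\up,s_\omega)$. Subtracting the two corresponding identities \eqref{eq:wr} and using \eqref{eq:F}, we get
\begin{equation}\label{eq:Q}
\frac{Q_n(T^x\xi)}{Q_n(\xi)}=\exp\Big(2(\omega-\omega_n)\int_0^x\ii\Gamma_n\Big).
\end{equation}
We have $\mathbb E\int_0^1|\Gamma_n-\Gamma_\infty|\to0$. Taking expectations in \eqref{eq:wr}, we also have
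\[
\mathbb E\int_0^1\ii\Gamma_n=\frac{w(\omega)-w(\omega_n)}{\omega-\omega_n}\longrightarrow w'(\omega)\neq0.
\]
Choose $x_n\coloneqq|(\omega-\omega_n)w'(\omega)|^{-1}$, which tends to infinity. By stationarity and the mean ergodic theorem for $\Gamma_\infty$, the average $x_n^{-1}\int_0^{x_n}\ii\Gamma_n$ tends to $w'(\omega)$ in $L^1(\PP)$. At $x=x_n$, the modulus of the exponent in \eqref{eq:Q} thus tends to $2$ in probability. But the left-hand side tends to $1$ in probability, because $T^{x_n}$ preserves $\PP$. Since $e^\zeta\neq1$ on the circle $|\zeta|=2$, this is a contradiction, and the claim follows.

For almost every $\xi$, the two boundary values of $\hat r(\xi,\cdot)$ therefore agree almost everywhere on $J$. By Morera's theorem, the function extends across $J$. Countably many such segments cover $Z$ up to the isolated zeros of $w'$, which are removable singularities. This proves the result for almost every $\xi$. These $\xi$ are dense in $X$ by uniform recurrence, and Vitali's theorem gives the result for all $\xi$.
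\end{proof}

\begin{definition}
A medium is \emph{reflectionless at high frequencies} if there is an $R_1$ with the following property. For every $x$, the coefficient $r(x,\omega)$ of $u_+$ and the coefficient $s(x,\omega)$ of $u_-$ extend from $\Im\omega>H$ to holomorphic functions on $|\omega|>R_1$, bounded by $2$.
\end{definition}

\begin{corollary}\label{cor:refl}
If the gain and loss are non-uniform and $\E$ is thin, then the medium is reflectionless at high frequencies.
\end{corollary}
\begin{proof}
Replacing $(\omega,a)$ by $(-\omega,-a)$ preserves \eqref{eq:helm} and exchanges $r$ and $s$. So Proposition \ref{prop:glue} also holds on $-S$. The functions on $\pm S$ agree with those of Lemma \ref{lem:cone} where $|\Im\omega|>H$, and these regions together cover $|\omega|>R+H+1$.
\end{proof}

\section{Reflectionless media}\label{sec:refl}

In this section, the medium is reflectionless at high frequencies, and $r,s$ denote the two extensions. They solve \eqref{eq:ric} for all $|\omega|>R_1$ by analytic continuation, and they vanish at $\omega=\infty$ by Lemma \ref{lem:cone}. We set $A(x)\coloneqq\int_0^xa$ and $q\coloneqq e^{2A}$.

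\begin{proposition}\label{prop:mero}
The functions $q$, $a$ and $V$ extend to meromorphic functions of finite order of $x\in\C$. For every sufficiently large $|\omega|$, each solution of \eqref{eq:helm} is the product of $q^{-1/2}$ and a meromorphic function of finite order.
\end{proposition}
\begin{proof}
The coefficients of the Laurent series $r=\sum_{n\geq1}r_n(x)\omega^{-n}$ are Lipschitz in $x$. The constant term in \eqref{eq:ric} gives $a=2\ii r_1$, so $a$ is Lipschitz. Let $\sigma_3=\operatorname{diag}(1,-1)$. In the unknown $\Psi=e^{A\sigma_3}(u,\,u'-(\ii\omega-a)u)^\top$, equation \eqref{eq:helm} reads
\begin{equation}\label{eq:akns}
\Psi'=(\ii\omega\sigma_3+B)\Psi,\qquad B\coloneqq\begin{pmatrix}0&q\\(V+a'-a^2)/q&0\end{pmatrix}.
\end{equation}
Put $E_x\coloneqq e^{\ii\omega x\sigma_3}$. The two solutions described by $r$ and $s$ give the matrix solution $\Theta E_x$ of \eqref{eq:akns}, where
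\[
\Theta\coloneqq e^{A\sigma_3}\begin{pmatrix}1+r&\frac{\ii(1+s)}{2\omega}\\[2pt]a(1+r)-2\ii\omega r&1+\frac{\ii a(1+s)}{2\omega}\end{pmatrix}\begin{pmatrix}e^{\int_0^xc(1+r)}&0\\0&e^{-\int_0^xc(1+s)}\end{pmatrix}.
\]
This matrix is holomorphic for $|\omega|>R_1$ and has an expansion $I+\Theta_1(x)/\omega+\cdots$. Inserting the expansion into \eqref{eq:akns}, we find $B=\ii[\Theta_1,\sigma_3]$.

Choose $R_2$ such that $\Theta_*\coloneqq\Theta(0,\cdot)$ is holomorphic and invertible for $|\omega|\geq R_2/2$. On square-integrable matrix functions on the circle $|\omega|=R_2$, let $P_-$ be the projection onto the negative powers of $\omega$, and let $P_+=I-P_-$. The transfer matrix $\Theta E_x\Theta_*^{-1}$ of \eqref{eq:akns} is entire in $\omega$, so that
\begin{equation}\label{eq:rh}
P_-[\Theta E_x\Theta_*^{-1}]=0.
\end{equation}
Set $\eta\coloneqq P_-[(\Theta-I)E_x]$. Since $E_{\pm x}$ is entire in $\omega$, we have $\Theta-I=P_-[\eta E_{-x}]$. On the range of $P_+$, define $\mathsf Hf\coloneqq P_-[f\Theta_*^{-1}]\Theta_*$. Then \eqref{eq:rh} takes the form
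\[
(I+\mathsf K_x)\eta=-\mathsf HE_x,\qquad\mathsf K_x\eta\coloneqq\mathsf HP_+\big[P_-[\eta E_{-x}]E_x\big].
\]

The Fourier coefficients of $\Theta_*^{-1}$ on the circle decay geometrically. Hence so do the singular values of the Hankel-type operator $\mathsf H$. Thus $\mathsf K_x$ is an entire family of trace-class operators with $\mathsf K_0=0$. Its singular values satisfy $\varsigma_j\leq Ce^{2R_2|x|}\vartheta^j$ for some $\vartheta<1$. Let $\tau(x)\coloneqq\det(I+\mathsf K_x)$, so that $\tau(0)=1$. Both $\tau$ and $\tau(I+\mathsf K_x)^{-1}$ are entire, and by \cite[Chapters IV and V]{GK} both are bounded in norm by
\[
\prod_j(1+\varsigma_j)\leq e^{C(1+|x|^2)}.
\]
It follows that $\tau\Theta$ is the restriction to $\R$ of an entire function of $x$ of order at most two.

Consequently, $\Theta_1$ and $\Theta(\cdot,\omega)$, for $|\omega|>R_2$, are meromorphic of finite order. So are the entries of $B$, and with them $q$, $a=q'/(2q)$ and $V$. The first row of $q^{-1/2}\Theta E_x$ consists of two independent solutions of \eqref{eq:helm}.
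\end{proof}

\begin{proposition}\label{prop:poles}
The poles of $a$ are simple and have real residues. At every pole of $a$ or $V$, the function $V-a^2$ has a double pole with a positive leading coefficient. If the medium is non-constant, there is at least one such pole.
\end{proposition}
\begin{proof}
The first statement follows from $a=q'/(2q)$. Consider a pole of $a$ or $V$, shifted to $x=0$, and let $\gamma\in\R$ be the residue of $a$ there, possibly zero. For large $|\omega|$, every solution is $x^{-\gamma}$ times a meromorphic function. Hence $V=\omega^2+2\ii\omega a+u''/u$ has at most a double pole, say $V=g/x^2+\mathcal O(1/x)$. The two-dimensional space of solutions contains elements of two different orders at $0$. These orders differ by an integer $n\geq1$ and solve $\nu(\nu-1)=g$. So $g=(n^2-1)/4$, and the smaller order is $\nu=(1-n)/2$.

Write $\omega^2+2\ii\omega a-V=-g/x^2+\sum_{l\geq1}p_l(\omega)x^{l-2}$. The coefficients of a solution $x^\nu\sum_ju_jx^j$ with $u_0=1$ satisfy
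\[
j(j-n)u_j=-\sum_{l=1}^jp_l(\omega)u_{j-l}.
\]
For $j=n$, the right-hand side is a polynomial in $\omega$ that vanishes for all large $|\omega|$, and therefore identically. We have $p_1=2\ii\gamma\omega+\mathcal O(1)$, $p_2=\omega^2+\mathcal O(\omega)$, and $\deg p_l<l$ for $l\geq3$. The coefficient of $\omega^n$ in this polynomial is thus the same solvability condition for the equation
\[
u''+\Big(1+\frac{2\ii\gamma}x-\frac g{x^2}\Big)u=0.
\]
This equation consequently has a solution $e^{\ii x}x^\nu\sum_jv_jx^j$ with $v_0=1$. Its coefficients obey
\[
(j+1)(j+1-n)v_{j+1}=-2\ii(j+\nu+\gamma)v_j,
\]
which forces $j+\nu+\gamma=0$ for some $0\leq j\leq n-1$. Hence $|\gamma|\leq(n-1)/2$ and $g-\gamma^2\geq(n-1)/2$. If $n=1$, then $g=0$ and $p_1\equiv0$, so neither $a$ nor $V$ has a pole. Therefore $n\geq2$ and $g-\gamma^2>0$, which is the second statement.

Suppose finally that $a$ and $V$ are entire. Then $q=e^{2A}$ is an entire function of finite order without zeros, so $A$ is a polynomial by Hadamard's theorem. As $a$ is bounded on $\R$, it is constant. The solutions $u$ are now entire of finite order. By the lemma on the logarithmic derivative \cite{Hayman}, the entire function $V=\omega^2+2\ii\omega a+u''/u$ has a Nevanlinna characteristic of at most logarithmic growth. It is thus a polynomial, and being bounded on $\R$ it is constant.
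\end{proof}

\section{Aperiodic case}\label{sec:aperiodic}

\begin{theorem}\label{thm:aperiodic}
Let $(a,V)$ be a uniformly recurrent medium with non-uniform gain and loss. If $\E$ is thin, then $a$ and $V$ extend meromorphically to $\C$, the function $V-a^2$ has at least one pole, and all its poles are double with positive leading coefficients. In particular, $\E$ is not thin in any of the following cases:
\begin{enumerate}
\item[(i)] $a$ or $V$ is not real-analytic, as in a layered medium;
\item[(ii)] $a$ and $V$ are entire, for instance trigonometric polynomials;
\item[(iii)] $V$ is constant;
\item[(iv)] the values of $V-a^2$ lie on a line in $\C$ which is not horizontal.
\end{enumerate}
In each of these cases, if $\Sigma$ is thin, there are edge frequencies with arbitrarily large $|\Re\omega|$.
\end{theorem}
\begin{proof}
The first statement combines Corollary \ref{cor:refl} with Propositions \ref{prop:mero} and \ref{prop:poles}. It rules out (i) and (ii) at once. In case (iii), the leading coefficient of $V-a^2$ at a pole would be $-\gamma^2\leq0$.

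In case (iv), write $V-a^2=\zeta_0+\zeta W$, where $\zeta\notin\R$ and $W$ is real on $\R$. Suppose that $V-a^2$ has a double pole at $x_0$ with coefficient $h>0$. By Schwarz reflection applied to $W$, it has a double pole at $\bar x_0$ with coefficient $h\zeta/\bar\zeta$. This number is not positive.

Finally, if $\Sigma$ is thin and the edge frequencies have bounded real parts, then $\E$ is thin.
\end{proof}

Cases (iii) and (iv) include the media in which only the gain and loss are modulated, either through $a$ or through $\Im V$.

\begin{corollary}
Let $(a,V)$ be a uniformly recurrent medium that is not real-analytic. Then $\E$ is thin if and only if $a$ and $\Im V$ are constant.
\end{corollary}
\begin{proof}
If $a$ and $\Im V$ are constant, then \eqref{eq:helm} is a self-adjoint Schr\"odinger equation at the energy $\omega^2+2\ii\omega a-\ii\Im V$. At non-real energies it has an exponential dichotomy \cite{Johnson} and no Dirichlet eigenfunction. So $\E$ lies in the thin set $\{2\Re\omega\,(\Im\omega+a)=\Im V\}$. The converse is Theorem \ref{thm:aperiodic}(i).
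\end{proof}

\begin{remark}
The meromorphic exception does occur. A complex Lam\'e potential $2\wp(x+x_0)$, with a real period and no pole on the line, has a bounded set of edge frequencies, given by $\omega^2=-\wp(x+x_0)$. Note also that when $\Sigma$ itself is not thin, Theorem \ref{thm:aperiodic} does not assert the existence of edge modes.
\end{remark}

\section{Periodic case}\label{sec:periodic}

For periodic media we can remove the exception, by taking into account the edge modes of all frequencies. A dot denotes the derivative in the spectral variable.

\begin{lemma}\label{lem:var}
Let $b$ and $d$ be entire functions without common zeros, which depend in a $C^1$ way on a real parameter $\epsilon$. Let $\mathcal C$ be a circle on which $b\neq0$. Let $\Lambda$ be the product of the values of $d$ at the zeros of $b$ inside $\mathcal C$, counted with multiplicity. If $d_\epsilon\dot b-\dot d\,b_\epsilon\equiv d\,\mathcal N$ modulo $b$ for an entire function $\mathcal N$, then
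\[
\partial_\epsilon\log\Lambda=\frac1{2\pi\ii}\oint_{\mathcal C}\frac{\mathcal N}b.
\]
\end{lemma}
\begin{proof}
Locally in $\epsilon$, $\log\Lambda$ is a sum of integrals $\frac1{2\pi\ii}\oint(\log d)\,\dot b/b$ over small circles around the zeros of $b$. After differentiating in $\epsilon$ and integrating by parts, the integrand becomes $(d_\epsilon\dot b-\dot d\,b_\epsilon)/(d\,b)$.
\end{proof}

\subsection{A bulk-edge sum rule}
In this subsection $a=0$, and the spectral variable is $z=\omega^2$. For a real potential, the numbers $\log|d|$ at the zeros of $b$ are the norming constants of \cite{PT}. In general, they are the signed decay rates of the edge modes.

\begin{proposition}\label{prop:sumrule}
Let $V$ be complex, bounded and $1$-periodic, and let $z_j(x)$ be the zeros of $b(x,\cdot)$ with multiplicity. Then
\begin{equation}\label{eq:sum}
\lim_{n\to\infty}\sum_{|z_j|<(n+\frac12)^2\pi^2}\log|d(x,z_j)|=\mathcal P(x)\coloneqq\frac14\int_0^1(1-2t)\,\Re V(x+t)\dd t.
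\end{equation}
In particular, there is a right edge mode at $x$ if $\mathcal P(x)<0$ and a left one if $\mathcal P(x)>0$, whatever $\Im V$ may be.
\end{proposition}
\begin{proof}
We may take $x=0$. Replace $V$ by $\epsilon V$, with $0\leq\epsilon\leq1$. Let $y_0$ be the solution with Cauchy data $(0,1)$ at $0$. Let $y_1$ and $y_2$ be the solutions with data $(0,1)$ and $(1,0)$ at $1$. Then $y_0=b\,y_2+d\,y_1$. Variation of constants gives $b_\epsilon=-\int_0^1Vy_0y_1$ and $d_\epsilon=\int_0^1Vy_0y_2$. Hence, modulo $b$,
\[
d_\epsilon\dot b-\dot d\,b_\epsilon=\int_0^1Vy_0(\dot b\,y_2+\dot d\,y_1)\equiv\int_0^1Vy_0(\dot y_0-d\,\dot y_1)\equiv d\int_0^1V(y_1\dot y_0-y_0\dot y_1).
\]

The basic estimates of \cite[Chapter 1]{PT}, together with Cauchy's estimate, give
\[
y_0=\frac{\sin\omega t}\omega+\mathcal O\Big(\frac{e^{|\Im\omega|t}}{|\omega|^2}\Big),\qquad\dot y_0=\frac{t\cos\omega t}{2\omega^2}+\mathcal O\Big(\frac{e^{|\Im\omega|t}}{|\omega|^3}\Big).
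\]
The same formulas hold for $-y_1$ with $1-t$ in place of $t$. On the circles $|z|=(n+\frac12)^2\pi^2$ we have $|\sin\omega|\geq e^{|\Im\omega|}/4$. For large $n$, therefore, $b\neq0$ on these circles and
\[
\frac{y_1\dot y_0-y_0\dot y_1}b=\frac1{4z}\Big(1-2t-\frac{\sin\omega(1-2t)}{\sin\omega}\Big)+\mathcal O(|z|^{-3/2}),
\]
uniformly in $t$ and $\epsilon$. The quotient of sines is bounded, and it tends to zero for fixed $0<t<1$ and $\arg z\neq0$. By Lemma \ref{lem:var} and dominated convergence, $\partial_\epsilon\log\Lambda\to\frac14\int_0^1(1-2t)V\dd t$ uniformly in $\epsilon$. Since $|\Lambda|=1$ for $\epsilon=0$, we obtain \eqref{eq:sum} by integrating in $\epsilon$ and taking real parts.
\end{proof}

\subsection{Existence of edge modes}

\begin{theorem}\label{thm:periodic}
Every non-constant periodic medium $(a,V)$ has an edge mode, for a non-empty open set of cuts. If $a$ is constant, it has a right edge mode at some cut and a left edge mode at some cut.
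\end{theorem}
\begin{proof}
The set of cuts with an edge mode is open, since the zeros of $b$ move continuously. Suppose that it is empty. Then $|d|=1$ at every zero of $b(x,\cdot)$, for every $x$.

Assume first that $a$ and $\Im V$ are constant. Then \eqref{eq:helm} is a Schr\"odinger equation at the energy $z=\omega^2+2\ii\omega a$, which takes every complex value. By \eqref{eq:sum}, $\mathcal P\equiv0$. All Fourier coefficients of $1-2t$ other than its mean are nonzero, so $\Re V$ is constant. This is a contradiction.

Assume now that the gain and loss are non-uniform. By Lemma \ref{lem:thin}, $\E=\Sigma$ is thin. By Corollary \ref{cor:refl} and Proposition \ref{prop:mero}, the medium is reflectionless at high frequencies and its coefficients are analytic. We apply Lemma \ref{lem:var} in the variable $\omega$, with the cut $x$ as the parameter. The differential equation gives $b_x=d-M_{11}$, and $d_x\equiv-M_{21}$ modulo $b$. Differentiating $\det M=1$ gives $\dot bM_{21}\equiv\dot M_{11}d+M_{11}\dot d$. Hence
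\[
d_x\dot b-\dot d\,b_x\equiv-d\,\dot\Delta.
\]
Since $|\Lambda|=1$ for all $x$, we conclude that
\begin{equation}\label{eq:res}
\Re\Big(\frac1{2\pi\ii}\oint_{\mathcal C}\frac{\dot\Delta}{b(x,\cdot)}\dd\omega\Big)=0
\end{equation}
for every circle $\mathcal C$ on which $b(x,\cdot)\neq0$.

We evaluate this integral on a large circle. The two solutions of Section \ref{sec:refl} have the logarithmic derivatives $m^+=\ii\omega\frac{1-r}{1+r}$ and $m^-=-\ii\omega\frac{1-s}{1+s}$. These are periodic in $x$ and holomorphic for large $|\omega|$. From $m'+m^2=V-\omega^2-2\ii\omega a$ we obtain
\[
m^\pm=\pm(\ii\omega-a)+\frac{a'\pm(V-a^2)}{2\ii\omega}+\mathcal O(\omega^{-2}).
\]
The Floquet multipliers are $e^{\pm w}$ with $w=\int_0^1m^+\dd x$. Thus $\Delta=2\cosh w$ and $b=2\sinh w/(m^+-m^-)$, so that $\dot\Delta/b=\dot w\,(m^+-m^-)$. The coefficient of $1/\omega$ in this function is
\[
V(x)-a(x)^2-\int_0^1(V-a^2).
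\]
By \eqref{eq:res}, $\Re(V-a^2)$ is constant. This is case (iv) of Theorem \ref{thm:aperiodic}, which contradicts the thinness of $\E$. The first statement is proved.

Finally, let $a$ be constant and suppose that there is no right edge mode. Then all terms in \eqref{eq:sum} are non-negative, so $\mathcal P\geq0$. As $\mathcal P$ is continuous and has mean zero, it vanishes identically, and so does every term. There is then no left edge mode either, which contradicts the first statement. The case of left edge modes is symmetric.
\end{proof}

\begin{remark}
For $a=0$, the theorem says that a bounded complex periodic potential is constant if and only if none of the Dirichlet operators $-\mathrm d^2/\mathrm dx^2+V$ on $(x_0,\infty)$ has an eigenvalue. For real $V$ it implies Borg's theorem. It applies equally to Gasymov's potentials, which the bulk spectrum cannot distinguish from $V=0$.
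\end{remark}

\subsection{Chains of subwavelength resonators}
The high-contrast chains of \cite{ABCF} have a discontinuous density and are not of the form \eqref{eq:helm}. In the subwavelength regime, however, the sum rule has an elementary counterpart, which rests on Schur's resultant formula for three-term recurrences \cite[Section 6.71]{Szego}.

Consider $(\rho^{-1}u')'+\omega^2\kappa^{-1}u=0$ with $N$ resonators per cell. They have lengths $\ell_i$, spacings $s_i$ and complex wave speeds $v_i\neq0$, and their density is $\delta$ times that of the background. Place the cut in the spacing before the first resonator, at a distance $t_0\in(0,s_N)$ from it. Set $t_i\coloneqq s_i$ for $1\leq i<N$, $t_N\coloneqq s_N-t_0$, $\mu_i\coloneqq\ell_i/v_i^2$ and
\[
\Pi\coloneqq\prod_{j=0}^Nt_j^{\,N-2j}\prod_{j=1}^N|\mu_j|^{N+1-2j}.
\]

\begin{proposition}
If $\Pi<1$ (respectively $\Pi>1$), then for all sufficiently small $\delta$ the chain has a right (respectively left) edge mode at this cut, with frequency $\omega=\mathcal O(\sqrt\delta)$. In particular, every such chain has a cut with a subwavelength edge mode for small $\delta$.
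\end{proposition}
\begin{proof}
Put $\omega^2=\delta z$. We use the variables $(u,f)$, where $f=u'$ in the background and $f=u'/\delta$ in the resonators. As $\delta\to0$, the transfer matrices of a spacing $t_i$ and of the $i$-th resonator tend to
\[
\begin{pmatrix}1&t_i\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-z\mu_i&1\end{pmatrix},
\]
locally uniformly in $z$. So $b\to u_{N+1}$ and $d\to f_N$, where
\[
f_0=1,\qquad u_1=t_0,\qquad f_i=f_{i-1}-z\mu_iu_i,\qquad u_{i+1}=u_i+t_if_i.
\]
The polynomial $u_i$ has degree $i-1$, and its leading coefficient has modulus $h_i\coloneqq t_0\prod_{1\leq j<i}t_j|\mu_j|$.

Let $\Lambda_i$ be the product of $|f_i|$ over the zeros of $u_{i+1}$, with $\Lambda_0=1$. We have $f_i=-u_i/t_i$ at the zeros of $u_{i+1}$, and $u_{i+1}=t_if_{i-1}$ at the zeros of $u_i$. The symmetry of the resultant gives
\[
\Lambda_i=t_i^{-i}\prod_{u_{i+1}=0}|u_i|=t_i^{-i}\,\frac{h_i^{\,i}}{h_{i+1}^{\,i-1}}\prod_{u_i=0}|u_{i+1}|=h_i\,t_i^{-i}|\mu_i|^{1-i}\Lambda_{i-1}.
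\]
Multiplying over $i$, we find $\Lambda_N=\Pi$. If $\Pi<1$, then $|f_N|<1$ at some zero of $u_{N+1}$. By Hurwitz's theorem, $b$ has a nearby zero with $|d|<1$ for small $\delta$. The case $\Pi>1$ is the same. The last statement holds because $\Pi\to0$ as $t_0\to0$.
\end{proof}

The number $\Pi$ does not involve the arguments of the $v_i$. Like $\mathcal P$, it gives a criterion that holds for gain and loss of any strength.

\end{document}
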